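\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Oh{\mathcal{O}}
\def\K{\mathcal{K}}
\def\J{\mathcal{J}}
\def\ft{\mathfrak{t}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\End{\mathrm{End}}
\def\Sym{\mathsf{Sym}}
\def\tr{\mathrm{tr}}
\def\Var{\mathrm{Var}}
\def\Out{\mathrm{Out}}
\def\ot{\otimes}
\def\e{\varepsilon}
\def\bfi{\beta_{\mathrm{field}}}

\title{{\bf Invariant fields of forms and tensors of odd order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
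\maketitle

\begin{abstract}
For every odd $D\ge3$ we determine, up to a constant factor, the degree in which the field of SL-invariants of forms of degree $D$ in $m$ variables is generated. This degree is $\Theta(m^{D/(D-1)})$, and the same holds for tensors of order $D$ and size $m$. In particular, a generic cubic form or $m\times m\times m$ tensor is determined up to equivalence by its invariants of degree $O(m^{3/2})$, which is within a constant factor of the degree of the first nonconstant invariant. The general degree bounds of invariant theory are exponential in these cases. Our main tool is a lower bound on rectangular Kronecker and plethysm coefficients. It yields invariants whose multiplicity at a given point is almost as large as their degree.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Fix $D\ge 3$. We consider the following two representations $V$ of a group $G$:
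\[
V=\ot^D\C^m,\ G=\SL_m^D\quad(\text{tensors}),\qquad
V=\Sym^D\C^m,\ G=\SL_m\quad(\text{forms}).
\]
A basic question about the invariant ring $R:=\Oh(V)^G$ is which degrees are needed to tell orbits apart. It goes back to Hilbert, and its dependence on $m$ matters in geometric complexity theory~\cite{gct5}. Derksen's general bound~\cite{derksen} shows that $R$ is generated in degree $\exp(O(m^2))$. Derksen and Makam~\cite{DM20,DM22} proved that exponential degrees are necessary for triples of cubic forms and for $5$-tuples of tensors of order three. Their obstructions come from special points with large stabilizers, which leaves open what happens for generic orbits.

Generic orbits are described by the field $\C(V)^G$ of rational invariants. Since $G$ has no nontrivial characters, this is the field of fractions of $R$. Let $\bfi(V)$ be the least $d$ such that the polynomial invariants of degree at most $d$ generate $\C(V)^G$. This quantity has been studied for finite groups, see~\cite{BGHR} and the references there, and it governs the sample complexity of generic orbit recovery for compact groups~\cite{BBKNPW}. For forms and tensors of odd order we know of no published upper bound on $\bfi(V)$ that is polynomial in $m$.

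Odd order is difficult because invariants of low degree are scarce. B\"urgisser and Ikenmeyer~\cite{BI} showed that $\ot^3\C^m$ has no nonconstant invariant of degree below $m^{3/2}$, and that for square $m$ there is, up to scale, exactly one of that degree. Amanov and Yeliussizov~\cite{AY} extended the lower bound to $m^{D/(D-1)}$ for all odd $D$. Evaluating these first invariants, even at the unit tensor, leads to signed counts of Latin hypercubes of Alon--Tarsi type~\cite{BI,AY}.

\subsection{Results}

We prove that, for odd $D$, a constant multiple of the first degree already suffices to generate the field.

\begin{theorem}\label{th:main}
Let $D\ge3$ be odd. There are constants $C$ and $m_0$, depending only on $D$, such that the following holds for tensors and for forms when $m\ge m_0$.
\begin{enumerate}
\item There is a dense open subset $V^o\subseteq V$ with the following property. If $w\in V^o$ and $w'\in V$ satisfy $f(w)=f(w')$ for all $f\in R$ of degree at most $Cm^{D/(D-1)}$, then $w'\in Gw$.
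\item We have $\frac1D\, m^{D/(D-1)}\le\bfi(V)\le C\,m^{D/(D-1)}$.
\end{enumerate}
\end{theorem}

For example, the invariants of degree $O(m^{3/2})$ embed the moduli space of cubic hypersurfaces in $\mathbb{P}^{m-1}$ birationally. We also show that the covariants $V\to V$ of degree $O(m^{D/(D-1)})$ span $V$ at a generic point (Theorem~\ref{th:cov}).

The proof never evaluates an explicit invariant. It has three steps.

First, let $t$ be a large constant multiple of $m^{D/(D-1)}$. We show that the space $R_t$ of invariants of degree $t$ is almost as large as the upper bound in~\cite{AY} allows (Theorem~\ref{th:dim}). By counting parameters we then find a nonzero $f\in R_t$ with multiplicity more than $(1-\gamma)t$ at a given point $w$, where $\gamma>0$ is a small constant.

Second, the leading form of $f$ at $w$ only involves Young diagrams that almost fill a tall rectangle. We prove that such a polynomial depends on almost all variables, in every coordinate system (Proposition~\ref{pro:ess}). Hence the differentials of the invariants in $R_t$ span all but a small fraction of $V^*$ at a generic point (Theorem~\ref{th:grad}).

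Third, we contract these differentials with copies of $w$. One such contraction closes the remaining gap and yields all of $V$. From this we obtain matrix valued covariants, whose traces determine the orbit.

\subsection{Organisation of the paper}

Section~\ref{se:columns} studies polynomials whose Young diagrams have few columns. Section~\ref{se:grad} contains the results on multiplicities and differentials. Covariants are constructed in Section~\ref{se:cov}, and Theorem~\ref{th:main} is deduced in Section~\ref{se:main}. The proof of the dimension estimate is analytic and independent of the rest, so we defer it to Section~\ref{se:pf-dim}.

\section{Polynomials with few columns}\label{se:columns}

\subsection{Types and transposition}

Throughout, $D\ge3$ is odd and fixed. To treat both cases together we write
\[
V=\ot^k\,\Sym^\ell\C^m,\qquad G=\SL_m^k,\qquad (k,\ell)\in\{(D,1),(1,D)\}.
\]
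We view the elements of $V$ and $V^*$ as tensors with $D$ \emph{legs}, which are symmetric in the case of forms. Each factor of $G$ acts on $\ell$ legs.

The irreducible $\GL_m^k$-submodules of $\Oh(V)_s=\Sym^sV^*$ are tensor products of Schur modules of $(\C^m)^*$. The \emph{type} of such a module is a $k$-tuple $\tau$ of partitions of $\ell s$. Let $m\times L$ denote the rectangle with $m$ rows and $L$ columns. The space $R_t$ can be nonzero only if
\begin{equation}\label{eq:tL}
\ell t=mL
\end{equation}
for an integer $L$, and then it is the isotypic component of type $(m\times L,\ldots,m\times L)$. We always assume that $t$ and $L$ are related by~\eqref{eq:tL}, and we put
\[
U:=\ot^k\,\Lambda^\ell\C^L,\qquad N:=\dim U=\tbinom L\ell^k .
\]

Suppose that all partitions in $\tau$ fit into $m\times L$, and let $\tau'$ be the tuple of their transposes. Since $D$ is odd,
\begin{equation}\label{eq:transpose}
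\text{the multiplicity of $\tau$ in $\Oh(V)_s$ equals that of $\tau'$ in $\Lambda^sU$.}
\end{equation}
For tensors this follows from Schur--Weyl duality, because transposing a partition twists its Specht module by the sign character. For forms it is the identity $\omega(h_s\circ h_D)=e_s\circ e_D$, see~\cite[I.8, Ex.~1]{macdonald}.

For tensors, the following consequence is due to~\cite{BI,AY}.

\begin{lemma}\label{le:lower}
If $t>0$ and $R_t\ne0$, then $t\ge m^{D/(D-1)}/\ell$.
\end{lemma}

\begin{proof}
By~\eqref{eq:transpose} we have $\Lambda^tU\neq0$. Thus $mL/\ell=t\le N\le L^D/\ell$, so that $L\ge m^{1/(D-1)}$.
\end{proof}

\begin{definition}
Let $\K_s\subseteq\Oh(V)_s$ be the sum of the isotypic components all of whose partitions fit into $m\times L$.
\end{definition}

\begin{lemma}\label{le:taylor}
\begin{enumerate}
\item We have $\dim\K_s\le\binom Ns2^{Dt}$.
\item For $f\in R_t$ and $w\in V$, the homogeneous part of degree $s$ of $v\mapsto f(w+v)$ lies in $\K_s$.
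\end{enumerate}
\end{lemma}

\begin{proof}
1. By~\eqref{eq:transpose}, $\K_s$ has at most $\binom Ns$ irreducible summands. A Schur module of $\C^m$ whose diagram fits into $m\times L$ occurs in $\Lambda(\C^m\ot\C^L)$. So each summand has dimension at most $2^{kmL}=2^{Dt}$.

2. The Taylor expansion $\Oh(V)_t\to\Oh(V)_s\ot\Oh(V)_{t-s}$ is equivariant. By the Littlewood--Richardson rule, it maps $R_t$ into $\K_s\ot\Oh(V)_{t-s}$.
\end{proof}

\subsection{Essential variables}

\begin{proposition}\label{pro:ess}
Let $0<\gamma<1$, and assume $2L+D\le\gamma m$ and $s\ge\max\{2,(1-\gamma)t\}$. If $Y\subseteq V^*$ is a subspace with $\K_s\cap\Sym^sY\ne0$, then $Y$ has codimension at most $4D^2\gamma m^D$.
\end{proposition}

\begin{proof}
The pairs $([F],Y)$ with $0\neq F\in\K_s\cap\Sym^sY$ and $Y$ of the given dimension form a nonempty projective variety with an action of $\GL_m^k$. By Borel's fixed point theorem we may assume that $F$ is a highest weight vector, say of type $\tau$, and that $Y$ is Borel stable. The weight spaces of $V^*$ are the lines spanned by the coordinate functions $x_u$, where $u\in[m]^D$ (unordered for forms). So $Y$ is spanned by some of the $x_u$, and the set of these $u$ is closed under decreasing entries.

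Put $q:=\lceil3D\gamma m\rceil\le4D\gamma m$. We may assume $q<m$, since otherwise the assertion is trivial. We will show that $F$ involves a variable $x_u$ with all entries of $u$ larger than $m-q$. Then $Y$ contains this variable, and hence every $x_u$ with $u\in[m-q]^D$. So its codimension is at most $Dqm^{D-1}$, as required.

View $F$ as a symmetric unit vector in $(V^*)^{\ot s}$. Fix a factor of $G$ and let $\lambda$ be the corresponding partition in $\tau$. This factor acts on $n:=\ell s\ge(1-\gamma)mL$ legs. We number them so that the last $\ell$ belong to the last copy of $V^*$. The Jucys--Murphy elements $X_r:=\sum_{j<r}(j\,r)$ permute these legs. On Young's orthogonal basis, $X_r$ acts by the content (column minus row) of the box numbered $r$, see~\cite{OV}. In particular $\sum_rX_r$ acts on $F$ by the sum $c(\lambda)$ of all contents. Since $\lambda$ has at most $L$ columns,
\[
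c(\lambda)\le nL-\sum_j\binom{\lambda'_j}2\le nL-\frac12\Big(\frac{n^2}L-n\Big),
\]
and therefore $2c(\lambda)/n\le2L+1-(1-\gamma)m$.

A transposition of two legs in the same copy of $V^*$ fixes $F$. By symmetry, all other transpositions $\pi$ give the same value $\alpha=\langle F,\pi F\rangle$. Thus $c(\lambda)=\ell^2\binom s2\alpha+s\binom\ell2$. For $r>n-\ell$ we get
\[
\langle F,X_rF\rangle\le\ell(s-1)\alpha+\ell-1\le2c(\lambda)/n+\ell-1 ,
\]
and hence
\begin{equation}\label{eq:JM}
\langle F,(X_r+m-1)F\rangle\le2\gamma m .
\end{equation}

Now decompose $F$ orthogonally according to the positions, in the $k$ diagrams of $\tau$, of the $D$ boxes that belong to the legs of the last copy of $V^*$. The squared norms of the components form a probability distribution. The eigenvalue of $X_r+m-1$ is always nonnegative, and it is at least $q$ if box $r$ lies in one of the first $m-q$ rows. By~\eqref{eq:JM} and Markov's inequality, this event has probability at most $2\gamma m/q\le2/(3D)$. So with positive probability all $D$ boxes lie in rows with index larger than $m-q$.

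Let $\tau^-$ arise from $\tau$ by removing $D$ such boxes. Let $P$ be the projection of $(V^*)^{\ot(s-1)}$ onto its isotypic component of type $\tau^-$. Then
\[
(P\ot1)F=\frac1s\sum_uP\Big(\frac{\partial F}{\partial x_u}\Big)\ot x_u
\]
is a nonzero highest weight vector of weight $\tau$. Among the nonzero summands, choose one for which the weight of $x_u$ is minimal. Its first factor is killed by the raising operators, so it has weight $\tau^-$. Thus $x_u$ has weight $\tau-\tau^-$, which means that all entries of $u$ exceed $m-q$. Since $\partial F/\partial x_u\ne0$, we are done.
\end{proof}

\section{Invariants of high multiplicity}\label{se:grad}

By~\eqref{eq:transpose} we have $\dim R_t\le\binom Nt$; for tensors this is~\cite[Thm.~5.1]{AY}. The next result is a nearly matching lower bound. It is proved in Section~\ref{se:pf-dim}.

\begin{theorem}\label{th:dim}
Suppose that $p:=t/N$ stays in a fixed compact subinterval of $(0,1)$. Then, for all sufficiently large $L$,
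\[
\dim R_t\ge\binom Nt\exp\big(-O(L^2\log L)\big).
\]
\end{theorem}

\begin{corollary}\label{cor:mult}
Let $0<\gamma<1$ and choose $p_0\in(0,1)$ with $(1/p_0-1)^\gamma\ge2^{D+1}$. If $p_0/2\le t/N\le p_0$ and $L$ is large, then for every $w\in V$ there is a nonzero $f\in R_t$ whose multiplicity at $w$ exceeds $(1-\gamma)t$.
\end{corollary}

\begin{proof}
For $j\le t$ we have $\binom Nj/\binom N{j-1}\ge1/p_0-1$. Hence $\binom Ns\le2^{-(D+1)t}\binom Nt$ for $s\le(1-\gamma)t$. By Lemma~\ref{le:taylor}, the required vanishing imposes at most $(t+1)2^{-t}\binom Nt$ linear conditions on $R_t$. Since $t$ is of order $L^D$ and $D\ge3$, this is less than $\dim R_t$.
\end{proof}

For $w\in V$ we put $Y_t(w):=\{df(w)\mid f\in R_t\}\subseteq V^*$.

\begin{theorem}\label{th:grad}
For every $\e>0$ there is a constant $C_\e$ such that for all large $m$ there is a positive degree $t\le C_\e m^{D/(D-1)}$ with the following properties.
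\begin{enumerate}
\item We have $R_t\ne0$ and $R_{t'}\ne0$, where $t':=t+m/\gcd(\ell,m)$.
\item For generic $w$, the codimension of $Y_t(w)$ in $V^*$ is at most $\e m^D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\e<1$. Put $\gamma:=\e/(4D^2)$ and take $p_0$ as in Corollary~\ref{cor:mult}. The ratio $t/N$ equals $m/L^{D-1}$ for tensors and $m/\binom{L-1}{D-1}$ for forms. Let $L\geq D$ be the least multiple of $\ell':=\ell/\gcd(\ell,m)$ for which it is at most $p_0$. Then $L=\Theta(m^{1/(D-1)})$, and $t=mL/\ell$ is an integer. For large $m$, the ratios belonging to $L$ and to $L+\ell'$ both lie in $[p_0/2,p_0]$. So Theorem~\ref{th:dim} gives the first property.

Let $w$ be a point at which $\dim Y_t(w)$ is maximal. Choose $f_1,\ldots,f_b\in R_t$ whose differentials form a basis of $Y_t(w)$. By the constant rank theorem, near $w$ every $f\in R_t$ is a holomorphic function of $f_1,\ldots,f_b$. Hence the leading form of $f$ at $w$ is a polynomial in $df_1(w),\ldots,df_b(w)$. For the invariant $f$ of Corollary~\ref{cor:mult}, this leading form is a nonzero element of $\K_s\cap\Sym^sY_t(w)$ with $s>(1-\gamma)t$. Since $L=o(m)$, Proposition~\ref{pro:ess} applies.
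\end{proof}

\section{Covariants at a generic point}\label{se:cov}

\subsection{A multilinear contraction}

Take $D$ copies of $w\in V$ and tensors $S_1,\ldots,S_D\in V^*$. For all $a,r\in[D]$, contract leg $a$ of the $r$th copy of $w$ with leg $a$ of $S_j$, where $j\equiv r-a\pmod D$. We denote the resulting number by $K_w(S_1,\ldots,S_D)$. It is $G$-invariant as a function of $(w,S_1,\ldots,S_D)$.

Each $S_j$ is joined to each copy of $w$ by exactly one leg. For a $D$-tuple $z$ of indices, let $S_j[z]$ be the entry of $S_j$ that carries the index $z_r$ on the leg joined to the $r$th copy.

\begin{proposition}\label{pro:contraction}
There is $\e>0$, depending only on $D$, such that the following holds for large $m$ and generic $w\in V$. If $0\ne S_1\in V^*$ and $Y\subseteq V^*$ has codimension at most $\e m^D$, then $K_w(S_1,Y,\ldots,Y)\ne0$.
\end{proposition}

\begin{proof}
The pairs $([S_1],Y)$ range over a projective variety, so the set of $w$ for which the assertion fails is closed. It suffices to find one good $w$.

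We index the basis of $\C^m$ by a set $A$ of $m$ points of smallest Euclidean norm in $\Z^{D^2}$. Let $\rho$ be the largest norm of a point of $A$. Then $A$ contains all lattice points of norm less than $\rho$, and $m\le(3\rho)^{D^2}$. Define the symmetric tensor $w$ by $w(i_1,\ldots,i_D)=1$ if $i_1+\cdots+i_D=0$, and $w(i_1,\ldots,i_D)=0$ otherwise.

Order $(\Z^{D^2})^D$ lexicographically. We call the largest element in the support of a nonzero function its \emph{leading exponent}. Let $\zeta=(\zeta_1,\ldots,\zeta_D)\in A^D$ be the leading exponent of $z\mapsto S_1[z]$.

For each $r\in[D]$ choose a regular simplex with centre $0$ and vertices $u_{2,r},\ldots,u_{D,r}$ of norm $0.8\rho$. As $D+D(D-2)\le D^2$, we can arrange that the spans of these simplices are orthogonal to each other and to $\zeta_1,\ldots,\zeta_D$. A sum of $i$ distinct vertices of one simplex has squared norm $(0.8\rho)^2\,i(D-1-i)/(D-2)$. So it has norm at least $0.8\rho$ if $1\le i\le D-2$.

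Put $b_{j,r}:=u_{j,r}-\zeta_r/(D-1)$, so that $\sum_jb_{j,r}=-\zeta_r$ and $\|b_{j,r}\|\le0.95\rho$. Let $B_{j,r}$ be the set of lattice points within distance $\rho/(20D)$ of $b_{j,r}$. For fixed $j$, the sets $B_{j,1},\ldots,B_{j,D}$ are disjoint subsets of $A$. Put $B_j:=\prod_rB_{j,r}$.

To a function $\varphi\colon B_j\to\C$ we assign the tensor $S_j$ with $S_j[z]=\varphi(z)$ on $B_j$ and all other entries zero. In the case of forms we then sum over all permutations of the legs. This defines an injective linear map $\iota_j\colon\C^{B_j}\to V^*$. We claim that
\begin{equation}\label{eq:conv}
K_w(S_1,\iota_2\varphi_2,\ldots,\iota_D\varphi_D)
=\ell!\sum_{z^1+\cdots+z^D=0}S_1[z^1]\,\varphi_2(z^2)\cdots\varphi_D(z^D).
\end{equation}
For tensors this is the definition of $K_w$. For forms, the left side is a sum over permutations $\pi_2,\ldots,\pi_D$ of $[D]$, where the $r$th copy of $w$ receives from $S_j$ an index in $B_{j,\pi_j(r)}$. Suppose that for some $r$ the values $\pi_j(r)$ are not all equal. By orthogonality, these $D-1$ indices then have a sum of norm at least $0.8\sqrt2\rho-0.05\rho>\rho$. No element of $A$ completes it to zero, so the term vanishes. The $D!$ terms with $\pi_2=\cdots=\pi_D$ are equal because $S_1$ is symmetric. This proves~\eqref{eq:conv}.

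Let $E_j\subseteq B_j$ be the set of leading exponents of the nonzero elements of $\iota_j^{-1}(Y)$. Then $|B_j\setminus E_j|\le\e m^D$. We look for a solution of
\begin{equation}\label{eq:sum}
\zeta+z^2+\cdots+z^D=0,\qquad z^j\in B_j,
\end{equation}
with $z^j\in E_j$ for all $j$. For large $m$, every ball of radius $\rho/(20D^2)$ contains at least $cm$ lattice points, where $c=c(D)>0$. If we choose each $z^j_r$ with $j<D$ in the ball of this radius around $b_{j,r}$, then the $z^D$ determined by~\eqref{eq:sum} lies in $B_D$. So there are at least $(cm)^{D(D-2)}$ solutions. For each $j$, at most $\e m^D\cdot m^{D(D-3)}$ of them have $z^j\notin E_j$. Hence the desired solution exists if $(D-1)\e<c^{D(D-2)}$.

Take $\varphi_j\in\iota_j^{-1}(Y)$ with these leading exponents. Since the order is compatible with addition, the sum in~\eqref{eq:conv} has exactly one nonzero term.
\end{proof}

\subsection{Spanning by covariants}

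From now on we fix $\e$ as in Proposition~\ref{pro:contraction}, and $t,t'$ as in Theorem~\ref{th:grad} for this $\e$. Thus $t=O(m^{D/(D-1)})$. A \emph{covariant} is a $G$-equivariant polynomial map from $V$ to a $G$-module. For $a\in[k]$ let $\End_a$ denote $\End(\C^m)$, on which the $a$th factor of $G$ acts by conjugation and the other factors act trivially.

\begin{theorem}\label{th:cov}
For large $m$ and generic $w\in V$ the following holds.
\begin{enumerate}
\item The values at $w$ of the covariants $V\to V$ of degree $(D-1)t+1$ span~$V$.
\item For each $a\in[k]$, the values at $w$ of the covariants $V\to\End_a$ of degree $2Dt$ span $\End_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For $f_2,\ldots,f_D\in R_t$, the map
\[
w\mapsto K_w\big(\,\cdot\,,df_2(w),\ldots,df_D(w)\big)\in V^{**}=V
\]
is a covariant of degree $D+(D-1)(t-1)$. By Theorem~\ref{th:grad} and Proposition~\ref{pro:contraction}, no nonzero $S_1\in V^*$ annihilates all their values at a generic $w$.

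2. Choose $f\in R_t$ with $f(w)\ne0$ and put $S:=df(w)$. The polynomial $f$ transforms with the character $\det^L$ under the $a$th factor of $\GL_m^k$. By differentiating, we see that the contraction of $w$ with $S$ along all legs except leg $a$ equals $(L/\ell)f(w)$ times the identity. In particular, no nonzero vector inserted in leg $a$ annihilates $S$.

For decomposable $x=x_1\ot\cdots\ot x_D$ and $x'=x_1'\ot\cdots\ot x'_D$ put
\[
\Theta_S(x,x'):=S(x_1,\ldots,x'_a,\ldots,x_D)\cdot x_a\ot S(x'_1,\ldots,\,\cdot\,,\ldots,x'_D)\in\End_a ,
\]
where the exceptional argument is in leg $a$ both times. This extends to a map that is bilinear in $x,x'$, quadratic in $S$, and $G$-equivariant. Let $x,x'$ range over the decomposable elements of $V$, which are the $D$th powers in the case of forms. The scalar factor is nonzero on a dense set of pairs $(x,x')$. The vectors $x_a$ span $\C^m$, and the linear forms in the last factor span $(\C^m)^*$ by the previous paragraph. Hence $\Theta_S(V,V)$ spans $\End_a$.

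Finally, substitute for $x$ and $x'$ the covariants from the first part. The resulting covariants have degree $2((D-1)t+1)+2(t-1)=2Dt$.
\end{proof}

\section{Separation of generic orbits}\label{se:main}

We use the classical way of recovering a tuple of matrices from traces, compare~\cite{procesi}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
1. Choose nonzero $f\in R_t$ and $f'\in R_{t'}$. Let $V^o$ be a dense open set on which Theorem~\ref{th:cov} holds and $ff'$ has no zero. Suppose that $w\in V^o$ and $w'\in V$ agree on all invariants of degree at most $(2D^2+1)t$.

For each $a\in[k]$ choose covariants $P_{a,1},\ldots,P_{a,m^2}\colon V\to\End_a$ of degree $2Dt$ whose values at $w$ form a basis. The functions
\[
\tr(P_{a,i}P_{a,j})\qquad\text{and}\qquad\tr(P_{a,i}P_{a,j}P_{a,l})
\]
are invariants of degree at most $6Dt\le2D^2t$, so they agree at $w$ and $w'$. The first family gives an invertible Gram matrix, so the $P_{a,i}(w')$ form a basis too. The second family then shows that both bases have the same structure constants. Thus $P_{a,i}(w)\mapsto P_{a,i}(w')$ is an automorphism of the matrix algebra. By the Skolem--Noether theorem it is conjugation by some $g_a\in\SL_m$. After replacing $w'$ by $(g_1,\ldots,g_k)^{-1}w'$, we may assume that $P_{a,i}(w')=P_{a,i}(w)$ for all $a$ and $i$.

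Next consider the invariants
\[
v\mapsto\big\langle df(v),\,(P_1(v)\ot\cdots\ot P_D(v))\,v\big\rangle ,
\]
where $P_r$ is any of the $P_{a,i}$ for the factor $a$ that acts on leg $r$. They have degree $(2D^2+1)t$. The operators $P_1(w)\ot\cdots\ot P_D(w)$ span $\End(\ot^D\C^m)$, so we obtain
\[
w'\ot df(w')=w\ot df(w)\ne0 .
\]
Hence $w'=cw$ for a scalar $c$. Evaluating $f$ and $f'$ gives $c^t=c^{t'}=1$, and so $c^{m/\gcd(\ell,m)}=1$. Therefore $c=\xi^\ell$ for an $m$th root of unity $\xi$. The matrix $\xi\cdot\mathrm{Id}$ in the first factor of $G$ acts on $V$ by $c$, so $w'\in Gw$.

2. In characteristic zero, finitely many rational invariants that separate the orbits of the points of a dense open set generate $\C(V)^G$, see~\cite[Lemma~2.1]{PV}. This gives the upper bound. The lower bound follows from Lemma~\ref{le:lower}, since $\C(V)^G\ne\C$.
\end{proof}

Our constant $C$ is very large and we have not tried to optimize it.

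\begin{problem}
Does the ratio of $\bfi(V)$ to the least degree of a nonconstant invariant tend to $1$ as $m\to\infty$?
\end{problem}

\section{Proof of Theorem~\ref{th:dim}}\label{se:pf-dim}

We write $\dim R_t$ as an integral over a torus and estimate it by the saddle point method. In this section $L$ is large. The implied constants, and the positive constants denoted by $c$, depend only on $D$ and on the interval containing $p=t/N$.

\subsection{An integral formula}

Let $\J:=[k]\times[L]$, which is a union of $k$ \emph{blocks} of size $L$. Products indexed by $j\sim j'$ run over the pairs $j<j'$ that lie in a common block. Let $\Omega$ be the set of subsets of $\J$ that meet every block in $\ell$ elements. The weights of $U$ are the $N$ linear forms $\theta_\omega:=\sum_{j\in\omega}\theta_j$ with $\omega\in\Omega$. Define
\[
I(\theta):=\prod_{j\sim j'}4\sin^2\frac{\theta_j-\theta_{j'}}2\ \cdot\ e^{-im\sum_j\theta_j}\prod_{\omega\in\Omega}\big(1-p+pe^{i\theta_\omega}\big).
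\]
By~\eqref{eq:transpose}, $\dim R_t$ is the multiplicity of the character $(\det^m)^{\ot k}$ of $\GL_L^k$ in $\Lambda U$. This character can only occur in degree $t$. So by Weyl's integration formula, the mean of $I$ over $(\R/2\pi\Z)^\J$ equals
\[
(L!)^k\,p^t(1-p)^{N-t}\dim R_t .
\]
As $\binom Ntp^t(1-p)^{N-t}\le1$, it suffices to show that this mean has absolute value at least $\exp(-O(L^2\log L))$.

For $j\sim j'$, the form $\theta_j-\theta_{j'}$ is a difference of two weights. Moreover, $m\sum_j\theta_j$ is a sum of $t$ weights: run $m$ times cyclically through each block, taking $\ell$ indices at a time. Therefore $I$ descends to the torus $\T\subseteq(\R/2\pi\Z)^\Omega$ of all $(\theta_\omega)_\omega$, and we may take the mean over $\T$.

We identify the Lie algebra of $\T$ with the space $\ft$ of real vectors $y=(y_0,(y_j)_{j\in\J})$ that sum to zero on every block, via $\theta_j=y_j+y_0/D$. Then $\theta_\omega$ becomes $y_\omega:=y_0+\sum_{j\in\omega}y_j$. We define a norm on $\ft$ by
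\[
N|y|^2:=\sum_\omega y_\omega^2=Ny_0^2+M\sum_{j\in\J}y_j^2 .
\]
Here $M=L^{D-1}$ for tensors and $M=\binom{L-2}{D-1}$ for forms, so $M=\Theta(N/L)$. The kernel of $\ft\to\T$ contains all points with coordinates in $2\pi\Z$, and all its points have coordinates in $\frac{2\pi}L\Z$. Hence the normalized Haar measure of $\T$ and the Lebesgue measure of $\ft$ differ by a factor $\exp(O(L\log L))$.

Put $\Delta(y):=\prod_{j\sim j'}(y_j-y_{j'})$ and $\sigma:=p(1-p)/2$. Every $j$ lies in $\ell N/L=m/p$ of the sets $\omega$. So near $0\in\ft_\C$ we have
\begin{equation}\label{eq:local}
I(y)=\Delta(y)^2\prod_{j\sim j'}\Big(\frac{\sin((y_j-y_{j'})/2)}{(y_j-y_{j'})/2}\Big)^2\exp\Big(-\sum_\omega\phi(y_\omega)\Big),
\end{equation}
where $\phi(x):=ipx-\log(1-p+pe^{ix})=\sigma x^2+O(x^3)$.

We use three scales:
\[
h:=L/\sqrt N,\qquad\delta:=hL^{0.05},\qquad\eta:=hL^{0.3}.
\]
They satisfy $h=O(L^{-1/2})$, $M\delta^2=\Theta(L^{1.1})$ and $M\eta^2=\Theta(L^{1.6})$. Let $Q\subseteq\ft$ be the convex set where all coordinates have absolute value at most $\eta$. It embeds into $\T$.

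\subsection{The Gaussian model}

Define
\[
Z:=\max_{y\in\R^\J}\ \Delta(y)^2\exp\Big(-\sigma M\sum_jy_j^2\Big).
\]
Equally spaced points in $[0,h]$ show that $Z\ge\exp(-O(L^2\log L))$.

For $y\in\R^\J$ we call $j$ an \emph{outlier} if $|y_j|>\delta$. Let $\nu(y)$ be the number of outliers and $\Out(y)$ the sum of the squares of the corresponding coordinates. Delete the outliers, subtract from each remaining coordinate the mean of the remaining coordinates in its block, and let $\Var(y)$ be the sum of the squares of the results.

\begin{lemma}\label{le:tail}
Fix $c>0$. Suppose that $\max_j|y_j|=O(1)$, and that $\lambda\in[\frac12,1]$ satisfies $1-\lambda=O(\delta+\nu(y)/L)$. Then
\[
\Delta(y)^2e^{-\lambda\sigma M\Var(y)-cM\Out(y)}\le Z\exp\Big(O(L^{1.55})-\frac c2M\Out(y)\Big).
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu(y)$. The factors of $\Delta(y)^2$ that involve an outlier have product at most $\exp(O(\nu L))$. Delete the outliers, centre the remaining coordinates in each block, and multiply them by $\sqrt\lambda$. Their squares now sum to $\lambda\Var(y)$, and $\Delta^2$ has changed by a factor $\exp(O((1-\lambda)L^2))$.

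Next, refill the blocks with $\nu$ new points, one at a time. Each can be chosen in $[0,M^{-1/2}]$, at distance at least $M^{-1/2}/(2L)$ from the earlier points of its block. Each step multiplies the expression defining $Z$ by at least $\exp(-O(L\log L))$. Altogether,
\[
\Delta(y)^2e^{-\lambda\sigma M\Var(y)}\le Z\exp\big(O(\delta L^2+\nu L\log L)\big).
\]
Finally, $\delta L^2=O(L^{1.55})$, and $M\Out(y)\ge\nu M\delta^2$ with $M\delta^2=\Theta(L^{1.1})$.
\end{proof}

\begin{lemma}\label{le:gauss}
We have $\int_Q\Delta(y)^2e^{-\sigma N|y|^2}dy\ge Z\exp(-O(L\log L))$.
\end{lemma}

\begin{proof}
Let $y^*$ attain the maximum $Z$. Its block sums vanish. Optimality under scaling gives $\sigma M\sum_j(y_j^*)^2=k\binom L2$, so $y^*$ is bounded. Lemma~\ref{le:tail} with $\lambda=1$ and $c=\sigma$ yields $M\Out(y^*)=O(L^{1.55})$. Hence $y^*\in Q$, with $y^*_0:=0$. In particular $Z\le1$.

The logarithm $\Gamma$ of the integrand is concave on the Weyl chamber containing $y^*$. Let $Q'$ be the set of points of $Q$ in this chamber with $|y_j-y_{j'}|\ge\eta/L^2$ for all $j\sim j'$. It has volume at least $\exp(-O(L\log L))$, and on it
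\[
\Gamma\ge-O(L^2\log L+N\eta^2)\ge-N .
\]
By concavity, $\Gamma\ge\log Z-1$ on $(1-\frac1N)y^*+\frac1NQ'\subseteq Q$. This set also has volume at least $\exp(-O(L\log L))$.
\end{proof}

\subsection{Away from the saddle point}

\begin{lemma}\label{le:minor}
On $\T\setminus Q$ we have $|I|\le Z\exp(-cL^{1.6})$.
\end{lemma}

\begin{proof}
Let $\|x\|$ denote the distance of $x\in\R$ from $2\pi\Z$. From $|1-p+pe^{ix}|^2=1-4p(1-p)\sin^2(x/2)$ we get
\begin{equation}\label{eq:decay}
|1-p+pe^{ix}|\le e^{-c\|x\|^2}.
\end{equation}
Let $\alpha$ be the average of $\|\theta_\omega\|^2$ over $\Omega$. If $N\alpha\ge L^2\log^2L$, then $|I(\theta)|\le4^{kL^2}\exp(-cL^2\log^2L)$, which suffices. So assume $\alpha\le h^2\log^2L$.

Choose distinct $j,j'$ at random in a given block, and then a random $\omega$ that contains $j$ but not $j'$. Both $\omega$ and the set obtained by replacing $j$ with $j'$ are uniformly distributed on $\Omega$. Hence $\|\theta_j-\theta_{j'}\|^2$ has average at most $4\alpha$. So each block $a$ has a centre $c_a$ such that $\|\theta_j-c_a\|^2$ has average at most $4\alpha$ on that block. It follows that $\|\ell\sum_ac_a\|=O(\sqrt\alpha)$. After moving $c_1$ by $O(\sqrt\alpha)$, we have $\ell\sum_ac_a\in2\pi\Z$.

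Subtracting the centres now leaves the point of $\T$ unchanged. We may therefore assume that $\theta\in[-\pi,\pi]^\J$ and that $\theta_j^2$ has average $O(h^2\log^2L)$. Then all but $o(L)$ indices are \emph{small}, meaning $|\theta_j|\le\delta/(2D)$. In particular $\nu(\theta)=o(L)$. Since the point lies outside $Q$, some $|\theta_j|$ exceeds $\eta/D$, and so $\Out(\theta)\ge\eta^2/D^2$.

If $\omega$ contains no outlier, its factor in $I$ has absolute value at most $\exp(-(1-O(\delta))\sigma\theta_\omega^2)$. The formula for $\sum_\omega y_\omega^2$, applied to the blocks with their outliers deleted, shows that the sum of $\theta_\omega^2$ over these $\omega$ is at least $(1-O(\nu(\theta)/L))M\Var(\theta)$.

For each outlier $j$ there are at least $cM$ sets $\omega$ that consist of $j$ and small indices. They satisfy $\|\theta_\omega\|\ge|\theta_j|/2$, and we apply~\eqref{eq:decay} to them. For the remaining $\omega$ we bound the factor by $1$. This gives
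\[
|I(\theta)|\le\Delta(\theta)^2e^{-\lambda\sigma M\Var(\theta)-cM\Out(\theta)},\qquad 1-\lambda=O(\delta+\nu(\theta)/L).
\]
Now Lemma~\ref{le:tail} completes the proof.
\end{proof}

\subsection{A change of variables}

The integrand oscillates on $Q$. We remove the oscillation by a polynomial substitution. This is a Morse lemma of finite order, similar in spirit to the transport maps of random matrix theory~\cite{BFG}.

A \emph{moment polynomial} is a polynomial in $y_0$, $h^2$ and the moments $L^{-1}\sum_jy_j^r$ of the blocks, where $r\ge2$. We give $h$ and each coordinate of $y$ the \emph{weight} one. The coefficients may depend on $L$ and $p$, but we require coefficients and weights to be bounded. A map $\psi\colon\ft_\C\to\ft_\C$ is \emph{admissible} if the following holds:
\begin{itemize}
\item $\psi_0$ is a moment polynomial;
\item $\psi_j$ is a polynomial of bounded degree in $y_j$, whose coefficients are moment polynomials that depend only on the block of $j$;
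\item all terms have weight at least two.
\end{itemize}

\begin{lemma}\label{le:morse}
There are an admissible $\psi$ and a complex number $c_L=O(L)$ such that, uniformly for $y\in Q$,
\[
I(y+\psi(y))\det(1+\psi'(y))=(1+o(1))\,e^{c_L}\Delta(y)^2e^{-\sigma N|y|^2}.
\]
\end{lemma}

\begin{proof}
We first show that for every admissible $\psi$ the left side has the form
\begin{equation}\label{eq:expansion}
\Delta(y)^2\exp\Big(-N\big(\sigma|y|^2+E_\psi+O(\eta^{5D+1})\big)\Big),
\end{equation}
where $E_\psi$ is a moment polynomial with terms of weight $3,\ldots,5D$. To this end we expand the logarithms of the factors in~\eqref{eq:local} and of the determinant, and we truncate at weight $5D$.

The average over $\omega\in\Omega$ of a product of powers of the $y_j$, $j\in\omega$, is a moment polynomial. (For forms, average over the orderings of $\omega$ and use inclusion and exclusion on coinciding indices.) So the average of $\phi(y_\omega+\psi_\omega)$ contributes $\sigma|y|^2$ and terms of weight at least three.

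For $j\sim j'$, the divided difference $(\psi_j-\psi_{j'})/(y_j-y_{j'})$ is a polynomial in $y_j,y_{j'}$ whose coefficients are moment polynomials, and its terms have positive weight. Hence $\log(\Delta(y+\psi)/\Delta(y))$ contributes $L^2=Nh^2$ times a moment polynomial with terms of positive weight. The same is true of the sine quotients.

Regard $\psi'$ as a map from the full coordinate space to $\ft_\C$. It is the sum of a diagonal matrix and boundedly many matrices of rank one, with entries of positive weight, and its norm on $\ell^\infty$ is $O(\eta)$. Each $\tr((\psi')^r)$ is $L$ times a moment polynomial with terms of weight at least $r$. So $\log\det(1+\psi')$ also contributes $Nh^2$ times a moment polynomial with terms of positive weight. This proves~\eqref{eq:expansion}.

We now start from $\psi=0$ and remove the terms of $E_\psi$ that depend on $y$. We order them by increasing weight and, for equal weight, by decreasing degree in $y$. Let $E$ be the first nonzero homogeneous part in this order, say of weight $r\ge3$ and of degree $n\ge1$ in $y$. Its gradient $\nabla E$ with respect to $|\cdot|^2$ on $\ft$ is admissible, of weight $r-1$. By Euler's identity, $\langle y,\nabla E\rangle=nE$. Replace $\psi$ by $\psi-\nabla E/(2\sigma n)$.

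The average of $\phi(y_\omega+\psi_\omega)$ then changes by $-E$ and by terms of weight larger than $r$. The other contributions carry a factor $h^2$. They change by terms of weight larger than $r$, and by terms of weight $r$ that are linear in the derivatives or divided differences of $\nabla E$. The latter have degree $n-2$ in $y$. Thus $E$ is removed and only later terms are affected.

After boundedly many steps, $E_\psi$ is a polynomial in $h^2$ alone, and so $NE_\psi=O(Nh^4)=O(L)$. Finally, $N\eta^{5D+1}=o(1)$ because $\eta=O(L^{-1/5})$.
\end{proof}

\begin{lemma}\label{le:boundary}
For this $\psi$, for $0\le s\le1$, and for $y\in\partial Q$ we have $|I(y+s\psi(y))|\le Z\exp(-cL^{1.6})$.
\end{lemma}

\begin{proof}
Put $b:=|y|+h$. On $Q$ we have $\psi_0=O(b^2)$ and $\psi_j=O(y_j^2+b^2)$, and the divided differences are $O(|y_j|+|y_{j'}|+b)$. So the first two factors in~\eqref{eq:local}, evaluated at $y+s\psi(y)$, have absolute value at most $\Delta(y)^2\exp(O(L^2b))$. Here $L^2b=Nh^2b\le Nb^3$. Moreover,
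\[
\phi(y_\omega+s\psi_\omega)=\sigma y_\omega^2+O\Big(b^3+\sum_{j\in\omega}|y_j|^3\Big).
\]
H\"older's inequality gives $Nb^3=O(Nh^3+N|y_0|^3+M\sum_j|y_j|^3)$, and $Nh^3=O(L^{1.5})$. We absorb the cubic terms into the quadratic ones, using $|y_j|\le\delta$ for the indices that are not outliers and the bound $\eta$ for all other coordinates. With $\lambda=1-O(\delta)$ this yields
\[
|I(y+s\psi(y))|\le\Delta(y)^2\exp\Big(O(L^{1.5})-\frac\sigma2Ny_0^2-\lambda\sigma M\Var(y)-\frac\sigma2M\Out(y)\Big).
\]
On $\partial Q$ we have $Ny_0^2+M\Out(y)\ge M\eta^2$. The assertion follows from Lemma~\ref{le:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
The form $I(y)\,dy$ is holomorphic of top degree on $\ft_\C$, hence closed. We apply Stokes' theorem to the homotopy $(s,y)\mapsto y+s\psi(y)$ on $[0,1]\times Q$. The image of $[0,1]\times\partial Q$, counted with multiplicity, has volume at most $\exp(O(L\log L))$. Indeed, its dimension is $O(L)$ and the homotopy has a Lipschitz constant that is polynomial in $L$. By Lemma~\ref{le:boundary},
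\[
\int_QI(y)\,dy=\int_QI(y+\psi(y))\det(1+\psi'(y))\,dy+O\big(Ze^{-cL^{1.6}}\big).
\]
By Lemmas~\ref{le:morse} and~\ref{le:gauss}, the integral on the right has absolute value at least $Z\exp(-O(L\log L))$. This dominates the error term and, by Lemma~\ref{le:minor}, the contribution of $\T\setminus Q$. Hence the mean of $I$ over $\T$ has absolute value at least $Z\exp(-O(L\log L))\ge\exp(-O(L^2\log L))$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AY} A.~Amanov and D.~Yeliussizov. Fundamental invariants of tensors, Latin hypercubes, and rectangular Kronecker coefficients. arXiv:2202.11059.

\bibitem{BBKNPW} A.~S.~Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry, and A.~S.~Wein. Estimation under group actions: recovering orbits from invariants. \emph{Appl. Comput. Harmon. Anal.} 66 (2023).

\bibitem{BFG} F.~Bekerman, A.~Figalli, and A.~Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338 (2015).

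\bibitem{BGHR} B.~Blum-Smith, T.~Garcia, R.~Hidalgo, and C.~Rodriguez. Degree bounds for fields of rational invariants of $\Z/p\Z$ and other finite groups. arXiv:2303.05626.

\bibitem{BI} P.~B\"urgisser and C.~Ikenmeyer. Fundamental invariants of orbit closures. \emph{J. Algebra} 477 (2017).

\bibitem{derksen} H.~Derksen. Polynomial bounds for rings of invariants. \emph{Proc. Amer. Math. Soc.} 129 (2001).

\bibitem{DM20} H.~Derksen and V.~Makam. An exponential lower bound for the degrees of invariants of cubic forms and tensor actions. \emph{Adv. Math.} 368 (2020).

\bibitem{DM22} H.~Derksen and V.~Makam. Polystability in positive characteristic and degree lower bounds for invariant rings. \emph{J. Comb. Algebra} 6 (2022).

\bibitem{macdonald} I.~G.~Macdonald. \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.

\bibitem{gct5} K.~D.~Mulmuley. Geometric complexity theory V: Efficient algorithms for Noether normalization. \emph{J. Amer. Math. Soc.} 30 (2017).

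\bibitem{OV} A.~Okounkov and A.~Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Math.} 2 (1996).

\bibitem{PV} V.~L.~Popov and E.~B.~Vinberg. Invariant theory. In \emph{Algebraic Geometry IV}, Encyclopaedia Math. Sci. 55. Springer, 1994.

\bibitem{procesi} C.~Procesi. The invariant theory of $n\times n$ matrices. \emph{Adv. Math.} 19 (1976).

\end{thebibliography}
}
\end{document}
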